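# Tensor categories are not determined by their monoidal derived categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that tensor categories with monoidally equivalent bounded derived categories need not be tensor equivalent, answering a question of Yu. Derived equivalent finite-dimensional algebras always give monoidally derived equivalent free Hopf algebras. The comodule category, however, remembers a connected algebra up to Morita equivalence and passage to the opposite algebra. We also construct infinite families of counterexamples among finitely generated Hopf algebras and among symmetric tensor categories. In the other direction, we prove that every braided tensor category of moderate growth is determined by its monoidal derived category, in any characteristic. Our examples show that neither hypothesis can be dropped.

## 1. Introduction

Throughout, $k$ is an algebraically closed field and functors are $k$-linear. A *tensor category* is a locally finite $k$-linear abelian rigid monoidal category with $\operatorname{End}(\mathbf 1)=k$ [EGNO]. A *monoidal derived equivalence* is a monoidal triangulated equivalence $F:D^b(\mathcal C)\to D^b(\mathcal D)$. The reconstruction problem asks whether the existence of $F$ forces $\mathcal C$ and $\mathcal D$ to be tensor equivalent.

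The previously known results are positive.

* Xu and Zheng [XZ] proved reconstruction when there are finitely many simple objects. Yu [Y1, after Corollary 4.7] raised the general question.
* Tan [Tan] settled the semisimple case.
* Yu [Y2] calls $F$ *simple-shifted* if it sends simple objects to shifts of simple objects, and proves that then $\mathcal C$ and $\mathcal D$ are tensor equivalent [Y2, Proposition 3.8]. That paper shows that $F$ is simple-shifted under conditions on the blocks of $\mathcal C$. These cover pointed categories and several families of quantum groups.

We show that the general answer is negative. For a finite-dimensional algebra $A$, let $\mathcal H(A)$ be the tensor category of finite-dimensional comodules over the free Hopf algebra with bijective antipode on the coalgebra $M_3(A)^*$.

**Theorem A.** *Suppose $k$ is not algebraic over a finite field. Let $A,B$ be finite-dimensional algebras.*

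1. *If $A$ and $B$ are derived equivalent, then $\mathcal H(A)$ and $\mathcal H(B)$ are monoidally derived equivalent.*
2. *If $A$ is connected, then $\mathcal H(A)$ and $\mathcal H(B)$ are tensor equivalent if and only if $B$ is Morita equivalent to $A$ or to $A^{\mathrm{op}}$.*

For example, the path algebras of $\bullet\to\bullet\to\bullet$ and $\bullet\to\bullet\leftarrow\bullet$ give a counterexample to reconstruction in every characteristic. Example 4.2 gives infinitely many inequivalent tensor categories with the same monoidal derived category.

**Theorem B.** *Let $k=\mathbb C$.*

1. *There are infinitely many Hopf algebras, finitely generated as algebras, whose comodule categories are monoidally derived equivalent but pairwise not tensor equivalent. In each of these categories, tensor products of simple objects are semisimple.*
2. *There are infinitely many symmetric tensor categories whose derived categories are equivalent as symmetric monoidal triangulated categories, but which are pairwise inequivalent even as abelian categories.*

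A *ghost* is a morphism in a derived category that induces zero on cohomology. The *principal block* is the block containing $\mathbf 1$. A tensor category has *moderate growth* if, for each object $X$, the length $\ell(X^{\otimes n})$ grows at most exponentially in $n$.

**Theorem C.** *Let $F:D^b(\mathcal C)\to D^b(\mathcal D)$ be a monoidal derived equivalence between tensor categories over any algebraically closed field.*

1. *$F$ is simple-shifted if and only if it sends ghosts to ghosts.*
2. *Suppose that every object of the principal block of $\mathcal C$ lies in a tensor subcategory with one of the following properties:*
   * *(a) it is braided and has moderate growth;*
   * *(b) it has a nonzero projective object;*
   * *(c) it has finite global dimension;*
   * *(d) its principal block has finitely many simple objects.*

   *Then $F$ is simple-shifted, and $\mathcal C$ and $\mathcal D$ are tensor equivalent.*

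There is no hypothesis on $\mathcal D$, and $F$ need not respect braidings. Case (a) includes representations of all affine group schemes and comodules over all coquasitriangular Hopf algebras. Case (d) contains the reconstruction theorems of Xu–Zheng and Tan quoted above. By Theorems A and B(2), neither half of (a) suffices alone.

**Method and credit.** A two-sided tilting complex gives an *exact* functor from modules to the *abelian* category of complexes. We extend it by a universal property and then totalize. A length argument shows that the result is an equivalence.

The construction was suggested by the free rigid category on a morphism $\mathbf 1\to X$, which Barthel, Hyslop and Ramzi [BHR] used to disprove Balmer's nerves of steel conjecture. Raedschelders and Van den Bergh [RV] used derived categories to obtain tensor equivalences between comodule categories of universal Hopf algebras. Our use of fibre functors of different dimensions follows Bichon [Bi]. Theorem C(2a) is related to Hyslop's nilpotence theorem [Hy] for Schur-finite symmetric categories in characteristic zero. Its proof measures growth by simple modules of symmetric groups, as in [COT].

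## 2. A transfer principle

A *tensor functor* is an exact monoidal functor between tensor categories. It is automatically faithful. A *fibre functor* is a tensor functor to $\mathrm{Vec}$.

If $\mathcal C$ is a (symmetric) tensor category, so is the abelian category $\operatorname{Ch}\mathcal C$ of bounded complexes and chain maps. A fibre functor $\eta$ on $\mathcal C$ gives the fibre functor $X\mapsto\bigoplus_p\eta(X^p)$ on $\operatorname{Ch}\mathcal C$.

Let $\Phi:\mathcal C\to\operatorname{Ch}\mathcal D$ be a tensor functor. Apply it termwise to a complex $X$ and totalize, with differential $\Phi(d_X)+(-1)^pd_{\Phi(X^p)}$ on $\Phi(X^p)^q$. This defines a tensor functor
$$\operatorname{Tot}\Phi:\operatorname{Ch}\mathcal C\to\operatorname{Ch}\mathcal D.$$
Its monoidal constraint on $\Phi(X^p)^q\otimes\Phi(Y^{p'})^{q'}$ is $(-1)^{qp'}$ times that of $\Phi$. It preserves homotopies, shifts and cones. It preserves acyclic complexes because $\Phi$ is exact. It therefore induces a monoidal triangulated functor $D^b(\mathcal C)\to D^b(\mathcal D)$, which is symmetric if $\Phi$ is.

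Let $A$ be a finite-dimensional algebra, and let $\operatorname{mod}A$ be its category of finite-dimensional left modules. Let $S_1,\dots,S_r$ be the simple modules. Choose orthogonal primitive idempotents $e_i$ with $e_iS_i\cong k$. For a tuple $W=(W_1,\dots,W_r)$ of objects of a linear abelian category, define an exact functor on $\operatorname{mod}A$ by
$$\Phi_W(X)=\bigoplus_iW_i\otimes_k e_iX.$$
Every exact functor $\omega:\operatorname{mod}A\to\mathrm{Vec}$ is tensoring with a projective right module. Hence $\omega\cong\Phi_W$ with $W_i=\omega(S_i)$.

A *word* in some objects of a tensor category is a finite direct sum of tensor products of these objects and their iterated left and right duals. An exact functor $\iota:\operatorname{mod}A\to\mathcal C$ is *generating* if every object of $\mathcal C$ is a subquotient of a word in the objects $\iota X$.

**Lemma 2.1.** *Let $\iota$ be generating. A tensor functor $E:\mathcal C\to\mathcal C$ with $E\iota X\cong\iota X$ for all $X$ is an equivalence.*

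*Proof.* For each word $W$ we have $EW\cong W$. So $E$ preserves the subcategory $\langle W\rangle$ of subquotients of the objects $W^{\oplus n}$. As $\mathcal C$ is the directed union of these subcategories, it suffices to treat one of them.

By [D1, 2.14], $\langle W\rangle\simeq\operatorname{mod}R$ for a basic finite-dimensional algebra $R$. The module $W$ is faithful, since $R\in\langle W\rangle$.

The functor $E$ is exact and faithful, and $\ell(EW)=\ell(W)$. Hence it sends simple $R$-modules to simple ones. If $U$ is the forgetful functor, then $UE$ and $U$ are exact and one-dimensional on each simple module, so $UE\cong U$. Thus $E$ is restriction along an algebra endomorphism $\varphi$ of $R$. Since $EW\cong W$ is faithful, $\varphi$ is injective, and therefore bijective. ∎

In what follows, a *bimodule complex* is a bounded complex of finite-dimensional bimodules that are projective as right modules. If $A$ and $B$ are derived equivalent, Rickard's theorem [Ri] provides bimodule complexes ${}_BM_A$ and ${}_AN_B$ with
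$$N\otimes_BM\simeq A,\qquad M\otimes_AN\simeq B \tag{1}$$
in the derived categories of bimodules.

Call a generating functor $\iota:\operatorname{mod}A\to\mathcal C$ *stable* if it has the following property. Whenever $Q\simeq A$ is a bimodule complex and $\Xi:\mathcal C\to\operatorname{Ch}\mathcal C$ is a tensor functor with $\Xi\iota\cong\iota(Q\otimes_A-)$, every complex $\Xi X$ has cohomology only in degree $0$.

**Proposition 2.2.** *Let $\iota:\operatorname{mod}A\to\mathcal C$ and $\jmath:\operatorname{mod}B\to\mathcal D$ be stable, and let $M,N$ satisfy (1). Suppose there are tensor functors $\Phi:\mathcal C\to\operatorname{Ch}\mathcal D$ and $\Psi:\mathcal D\to\operatorname{Ch}\mathcal C$ with*
$$\Phi\iota\cong\jmath(M\otimes_A-),\qquad\Psi\jmath\cong\iota(N\otimes_B-).$$
*Then $\Phi$ induces a monoidal derived equivalence.*

*Proof.* Let $F,G$ be the functors induced by $\Phi,\Psi$ on derived categories. Apply stability to $\Xi=(\operatorname{Tot}\Psi)\Phi$ and $Q=N\otimes_BM$. It shows that $GF$ preserves $\mathcal C$. The restriction $E$ of $GF$ to $\mathcal C$ is a tensor functor with $E\iota X\cong\iota X$, so it is an equivalence by Lemma 2.1.

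The maps $\operatorname{Ext}^n(X,Y)\to\operatorname{Ext}^n(EX,EY)$ induced by $GF$ form a morphism of $\delta$-functors in $Y$, bijective for $n=0$. On both sides, every class of positive degree is killed by some monomorphism $Y\to Y'$. Dimension shifting shows that the maps are bijective for all $n$. Since $\mathcal C$ generates $D^b(\mathcal C)$, the functor $GF$ is an equivalence. The same holds for $FG$, so $F$ is an equivalence. ∎

**Lemma 2.3.** *A generating functor $\iota$ is stable if all words in $\iota S_1,\dots,\iota S_r$ are semisimple.*

*Proof.* Every simple object of $\mathcal C$ is a subquotient, hence a summand, of such a word. The class of $X$ for which $\Xi X$ has cohomology only in degree $0$ contains the $\iota S_i$. It is closed under tensor products, duals, summands and extensions, so it is all of $\mathcal C$. ∎

## 3. Free Hopf algebras

### An auxiliary semisimple category

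For $t=(t_1,\dots,t_r)\in k^r$, consider the linear monoidal category generated by objects $V_i,\bar V_i$ and by morphisms making $\bar V_i$ both a left and a right dual of $V_i$, subject to both resulting circles being equal to $t_i$. Its morphism spaces have bases of crossingless matchings that respect the colours $i$ and the orientations. Let $\mathcal S_t$ be its additive idempotent completion. This is a spherical category, a coloured version of the category in [Ba].

Suppose $g_i\in GL(W_i)$ satisfy $\operatorname{tr}g_i=\operatorname{tr}g_i^{-1}=t_i$. Take the usual left duality on $W_i$, and twist the right duality by $g_i$. This gives a monoidal functor
$$\eta_{W,g}:\mathcal S_t\to\mathrm{Vec},\qquad V_i\mapsto W_i,$$
sending the pivotal isomorphism of $V_i$ to $g_i$. Such $g_i$ exist whenever $\dim W_i\ge2$: take $\operatorname{diag}(x,x^{-1},1,\dots,1)$ for a suitable $x$.

**Lemma 3.1.** *$\mathcal S_t$ is a semisimple tensor category if all $t_i$ equal one element $\delta$ that is not integral over $\mathbb Z$. The same holds if the $t_i$ are algebraically independent over the prime field.*

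*Proof.* Consider the trace pairing $\operatorname{Hom}(X,Y)\times\operatorname{Hom}(Y,X)\to k$ for products $X,Y$ of generators. Glue a matching with $m$ strands to the mirror image of another. This gives $m$ circles if the matchings agree, and fewer otherwise. So when all $t_i$ are equal, the Gram determinant is a monic integer polynomial in their common value. The pairing is therefore nondegenerate in both cases. Nondegeneracy passes to sums and summands.

The trace of an endomorphism $f$ is the ordinary trace of $\eta_{W,g}(f)$ times an operator commuting with it. So nilpotent endomorphisms have trace zero. The radical of each endomorphism algebra thus lies in the kernel of the pairing, and vanishes. A Hom-finite, additive, idempotent complete category with semisimple endomorphism algebras is semisimple abelian. ∎

For the rest of this section and the next, assume that $k$ is not algebraic over a finite field. Then such a $\delta$ exists. Write $\mathcal S$ for the corresponding category.

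### The universal property

For a coalgebra $C$, let $\widehat H(C)$ be the free Hopf algebra with bijective antipode on $C$ [Tak; Sc, Lemma 3.1]. Coalgebra maps from $C$ to a Hopf algebra with bijective antipode extend uniquely to Hopf algebra maps from $\widehat H(C)$. In particular, $\widehat H(C)$ is generated as an algebra by the images of $C$ under the integer powers of the antipode.

A faithful exact functor $\omega:\operatorname{mod}A\to\mathrm{Vec}$ identifies $\operatorname{mod}A$ with the finite-dimensional comodules over $C_\omega=\operatorname{End}(\omega)^*$. Put $\mathcal H_\omega=\operatorname{comod}\widehat H(C_\omega)$. Then $\omega$ factors as
$$\operatorname{mod}A\xrightarrow{\ \iota_\omega\ }\mathcal H_\omega\xrightarrow{\ \eta_\omega\ }\mathrm{Vec}.$$
The functor $\iota_\omega$ is generating, since the matrix coefficients of words span $\widehat H(C_\omega)$. For $\omega(X)=X^{\oplus3}$ we obtain $\mathcal H(A)$, and we write $\iota_A$ for $\iota_\omega$.

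By Tannaka reconstruction [EGNO, §5.4], a tensor category with a fibre functor is the comodule category of a Hopf algebra with bijective antipode. Functors over $\mathrm{Vec}$ correspond to coalgebra maps, and tensor functors over $\mathrm{Vec}$ to Hopf algebra maps. This gives the following.

**(U)** *Let $\eta$ be a fibre functor on a tensor category $\mathcal T$, let $\Phi:\operatorname{mod}A\to\mathcal T$ be exact, and fix an isomorphism $\eta\Phi\cong\omega$. There are a tensor functor $\widehat\Phi:\mathcal H_\omega\to\mathcal T$, an isomorphism $\widehat\Phi\iota_\omega\cong\Phi$, and a monoidal isomorphism $\eta\widehat\Phi\cong\eta_\omega$, which together induce the fixed isomorphism. These conditions determine $\widehat\Phi$ up to monoidal isomorphism.*

The next proposition removes the requirement that $\Phi$ preserve underlying vector spaces. Call an exact functor $\omega$ *admissible* if $\dim\omega(S_i)\ge2$ for all $i$.

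**Proposition 3.2.**

1. *For admissible $\omega,\omega'$ there is a tensor functor $E:\mathcal H_\omega\to\mathcal H_{\omega'}$ with $E\iota_\omega\cong\iota_{\omega'}$. Every such functor is an equivalence.*
2. *Let $\mathcal T$ have a fibre functor $\eta$, and let $\Phi:\operatorname{mod}A\to\mathcal T$ be exact with $\eta\Phi$ admissible. There is a tensor functor $\Xi:\mathcal H(A)\to\mathcal T$ with $\Xi\iota_A\cong\Phi$. For every such $\Xi$, there is a tensor equivalence $E:\mathcal H_{\eta\Phi}\to\mathcal H(A)$ with $\Xi E\cong\widehat\Phi$.*

*Proof.* (1) Write $\omega\cong\Phi_W$ and $\omega'\cong\Phi_{W'}$. Choose fibre functors $\eta_{W,g}$ and $\eta_{W',g'}$ on $\mathcal S$. Apply (U) to $\Phi_V:\operatorname{mod}A\to\mathcal S$ and $\eta_{W',g'}$. This gives $\pi:\mathcal H_{\omega'}\to\mathcal S$ with $\pi\iota_{\omega'}\cong\Phi_V$.

Now $\eta_{W,g}\pi$ is a fibre functor on $\mathcal H_{\omega'}$ whose composite with $\iota_{\omega'}$ is $\omega$. A second application of (U) gives $E$. There is likewise a functor in the other direction. By Lemma 2.1, its composites with any such $E$ are equivalences.

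(2) For existence, compose an equivalence $\mathcal H(A)\to\mathcal H_{\eta\Phi}$ from (1) with $\widehat\Phi$.

Given $\Xi$, apply (U) to $\iota_A$ and the fibre functor $\eta\Xi$. This gives $E:\mathcal H_{\eta\Phi}\to\mathcal H(A)$, which is an equivalence by (1). The composite $\Xi E$ satisfies the conditions that characterize $\widehat\Phi$. ∎

**Lemma 3.3.** *The functor $\iota_A$ is stable.*

*Proof.* Let $Q,\Xi$ be as in the definition of stability. Let $\nu:\mathcal H(A)\to\operatorname{Ch}\mathrm{Vec}$ be $\Xi$ followed by forgetting the coaction. Then $\nu\iota_A\cong Q^{\oplus3}\otimes_A-$.

As a complex of right modules, $Q$ is the direct sum of $A$ and a contractible complex. The latter is a sum of shifted cones of identity maps of the modules $e_iA$. Hence
$$\nu\iota_A\cong\Phi_W,\qquad W_i=W_i^\circ\oplus K_i,$$
where $W_i^\circ$ is a vector space of dimension at least $3$ in degree $0$, and $K_i$ is an acyclic complex.

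Give $W_i^\circ$ twisted dualities with both circles equal to $\delta$. Give $K_i$ the standard dualities of the symmetric category $\operatorname{Ch}\mathrm{Vec}$. Its circles equal its Euler characteristic, which is $0$. The direct sums of these dualities define a monoidal functor
$$\rho:\mathcal S\to\operatorname{Ch}\mathrm{Vec},\qquad V_i\mapsto W_i.$$
It is exact because $\mathcal S$ is semisimple. Its values are summands of words in the $W_i$, so they have cohomology only in degree $0$.

Extend $\Phi_V$ to $\pi:\mathcal H(A)\to\mathcal S$. Both $\nu$ and $\rho\pi$ extend $\Phi_W$. By Proposition 3.2(2), they differ by an autoequivalence of $\mathcal H(A)$. So the values of $\nu$ also have cohomology only in degree $0$. ∎

**Proof of Theorem A(1).** Choose $M,N$ as in (1). The functor
$$\iota_B(M\otimes_A-):\operatorname{mod}A\to\operatorname{Ch}\mathcal H(B)$$
is exact. Since $M\otimes_AS_i\neq0$, it sends $S_i$ to a complex of total dimension at least $3$. By Proposition 3.2(2), it extends to a tensor functor on $\mathcal H(A)$. The same applies to $N$. Lemma 3.3 and Proposition 2.2 finish the proof. ∎

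## 4. Recovering the algebra

The next lemma is a variant, for algebraic groups, of the isomorphism theorems of Golubchik–Mikhalev and Zelmanov for general linear groups over rings. We give a direct proof.

**Lemma 4.1.** *Let $A,R$ be finite-dimensional algebras, with $A$ connected. If $M_3(A)^\times\cong R^\times$ as algebraic groups, then $R$ is isomorphic to $M_3(A)$ or $M_3(A)^{\mathrm{op}}$.*

*Proof.* Choose a complete set $f_1,\dots,f_m$ of primitive orthogonal idempotents of $A$. The elements $f_i\otimes e_{pp}$, indexed by $I=\{1,\dots,m\}\times\{1,2,3\}$, form such a set in $M_3(A)$. Their invertible linear combinations form a torus $T$. It is maximal, because its centralizer is $T$ times a unipotent group.

Choose such idempotents $(\epsilon_x)_{x\in I'}$ in $R$, with torus $T'$. By conjugacy of maximal tori, we may assume that the isomorphism takes $T$ to $T'$. It then induces a Lie algebra isomorphism $\theta:M_3(A)\to R$ and an isomorphism $\lambda$ of character lattices. Write $\chi_a$ and $\chi'_x$ for the standard bases of these lattices. The nonzero weight spaces of $R$ are the spaces $\epsilon_xR\epsilon_y$ with $x\ne y$, of weight $\chi'_x-\chi'_y$. The same description holds for $M_3(A)$.

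*Step 1: matching the idempotents.* Call $K\subseteq I$ a clique if, for all distinct $a,b\in K$, one of $\pm(\chi_a-\chi_b)$ is a weight. Let $K$ be a clique with $|K|\ge3$, and fix $c\in K$. For $a\in K\setminus\{c\}$, write $\lambda(\chi_a-\chi_c)=\chi'_{x_a}-\chi'_{y_a}$.

The pairwise differences of these vectors have the same form. So any two pairs $(x_a,y_a)$ agree in exactly one coordinate, and it follows that they all agree in the same coordinate. Hence there are a unique sign $s$ and a unique map $\pi:K\to I'$ such that
$$\lambda(\chi_a-\chi_b)=s(\chi'_{\pi a}-\chi'_{\pi b})\qquad(a,b\in K).$$

Each $I_i=\{i\}\times\{1,2,3\}$ is a clique, and so is $I_i\cup I_j$ whenever $f_iAf_j\ne0$. By uniqueness and connectedness, the formula holds on all of $I$, with one sign and one map $\pi$. This map is injective, hence bijective.

Replacing $R$ by $R^{\mathrm{op}}$ and composing with inversion changes $s$ to $-s$. So we may assume $s=1$ and identify $I'=I$.

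*Step 2: recovering the product.* Put $E_p=\sum_i\epsilon_{(i,p)}$. For $p\ne q$, the map $\theta_{pq}(x)=\theta(x\otimes e_{pq})$ is a linear isomorphism $A\to E_pRE_q$. Taking brackets gives
$$\theta_{pq}(x)\theta_{ql}(y)=\theta_{pl}(xy)\qquad(p,q,l\text{ distinct}).$$

Let $u_{pq}=\theta_{pq}(1)$. The commutator $[u_{pq},u_{qp}]$ lies in $\operatorname{Lie}T'$, so $u_{pq}u_{qp}=\sum_ic_i\epsilon_{(i,p)}$ for some scalars $c_i$. We have $u_{pq}u_{qp}u_{pl}=u_{pl}$ and $\epsilon_{(i,p)}u_{pl}=\theta_{pl}(f_i)\ne0$. Hence every $c_i=1$. So the $E_p$ and $u_{pq}$ are matrix units, and $R\cong M_3(E_1RE_1)$.

Finally, $\alpha(x)=\theta_{12}(x)u_{21}=\theta_{13}(x)u_{31}$ is a linear isomorphism $A\to E_1RE_1$. It is multiplicative:
$$\alpha(x)\alpha(y)=\theta_{12}(x)u_{21}\theta_{13}(y)u_{31}=\theta_{12}(x)\theta_{23}(y)u_{31}=\alpha(xy).\qquad∎$$

**Proof of Theorem A(2).** The group scheme $\operatorname{Aut}^\otimes(\eta_\omega)$ is the spectrum of the abelianization of $\widehat H(C_\omega)$. By the universal property, it is the universal affine group scheme mapping to the multiplicative monoid $\operatorname{End}(\omega)$. So it equals $\operatorname{End}(\omega)^\times$.

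Suppose $\mathcal H(A)\simeq\mathcal H(B)$. Then $\mathcal H(B)$ has a fibre functor $\nu$ with $\operatorname{Aut}^\otimes(\nu)\cong M_3(A)^\times$. The images under $\iota_B$ of simple modules are nonzero and not invertible, so $\omega=\nu\iota_B$ is admissible. Proposition 3.2(2), with $\mathcal T=\mathrm{Vec}$, gives $\operatorname{Aut}^\otimes(\nu)\cong\operatorname{End}(\omega)^\times$. Since $\operatorname{End}(\omega)$ is Morita equivalent to $B$, Lemma 4.1 applies.

Conversely, $\mathcal H(A)$ is a Morita invariant by Proposition 3.2(1). Composition with the antipode identifies coalgebra maps $C\to K$ with coalgebra maps $C^{\mathrm{cop}}\to K$, naturally in the Hopf algebra $K$ with bijective antipode. Hence $\widehat H(C^{\mathrm{cop}})\cong\widehat H(C)$, and $\mathcal H(A^{\mathrm{op}})\simeq\mathcal H(A)$. ∎

**Example 4.2.** For $a\ge1$, consider the bundle
$$T_a=\mathcal O\oplus\mathcal O(1,0)\oplus\mathcal O(a,1)\oplus\mathcal O(a+1,1)$$
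on $\mathbb P^1\times\mathbb P^1$. It has no higher self-extensions, by the Künneth formula. It generates the derived category, because any two consecutive line bundles generate that of $\mathbb P^1$. So the algebras $A_a=\operatorname{End}(T_a)^{\mathrm{op}}$ are all derived equivalent.

The algebra $A_a$ is basic and connected, of dimension $8a+16$. Its quiver is a linearly oriented chain on four vertices, with $2$, $2a$ and $2$ parallel arrows. By Theorem A, the categories $\mathcal H(A_a)$ are monoidally derived equivalent and pairwise not tensor equivalent.

## 5. Proof of Theorem B

Let $k=\mathbb C$. Call a homomorphism $t:K_0(\operatorname{mod}A)\to\mathbb C$ *generic* if the numbers $t_i=t([S_i])$ are algebraically independent over $\mathbb Q$. This condition does not depend on the choice of a basis of $K_0$, so it is preserved by derived equivalences.

Fix equivalences of the form (1) between $A_1$ and each $A_a$. Use them to identify the Grothendieck groups, and fix a generic $t$.

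### 5.1. Finitely generated Hopf algebras

Let $\mathcal T$ be a pivotal tensor category with fibre functor $\eta$. The pivotal structure induces a tensor automorphism of $\eta$, which we call the *pivot*. In Hopf algebra terms, the pivot is a character whose conjugation action is the square of the antipode. The left and right dimensions of an object are the traces of the pivot and of its inverse.

Choose diagonalizable $g_i\in GL(W_i)$ with $\operatorname{tr}g_i^{\pm1}=t_i$. They define an automorphism $g$ of $\omega=\Phi_W$, hence a character $\chi$ of $\widehat H(C_\omega)$. Take the quotient Hopf algebra that coequalizes the square of the antipode and conjugation by $\chi$. It is generated as an algebra by the image of $C_\omega$ and the antipode of that image, so it is finitely generated.

Let $\mathcal P_{W,g}$ be its comodule category, with generating functor $\iota$. The character $\chi$ descends to the quotient and makes $\mathcal P_{W,g}$ pivotal. The pivot is diagonalizable on words, hence on all objects.

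Property (U) has the following immediate refinement. If $\mathcal T$ is pivotal and the isomorphism $\eta\Phi\cong\omega$ carries the pivot to $g$, then $\widehat\Phi$ factors through a pivotal tensor functor $\mathcal P_{W,g}\to\mathcal T$. Applied to $\Phi_V$ and $\eta_{W,g}$, this gives a pivotal tensor functor $\mathcal P_{W,g}\to\mathcal S_t$.

*Extension.* Let $\mathcal T$ be pivotal, with a fibre functor $\eta$ whose pivot is diagonalizable. Let $\Phi:\operatorname{mod}A\to\mathcal T$ be exact, with both dimensions of $\Phi(S_i)$ equal to $t_i$. We claim that $\Phi$ extends to $\mathcal P_{W,g}$.

The eigenspaces of the pivot on $\eta\Phi$ are exact functors. So $\eta\Phi$ with its pivot is isomorphic to some $(\Phi_{W'},g')$ as above, and $\Phi$ extends to $\mathcal P_{W',g'}\to\mathcal T$. Next apply the refined (U) to the fibre functor
$$\mathcal P_{W',g'}\to\mathcal S_t\xrightarrow{\ \eta_{W,g}\ }\mathrm{Vec}.$$
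This gives $\mathcal P_{W,g}\to\mathcal P_{W',g'}$, compatible with the generating functors. The composite proves the claim.

*Stability.* The presentation of $\mathcal S_t$ gives a tensor functor $\mathcal S_t\to\mathcal P_{W,g}$ with $V_i\mapsto\iota S_i$. The composite $\mathcal S_t\to\mathcal P_{W,g}\to\mathcal S_t$ fixes words up to isomorphism. Both functors are exact and faithful, so comparing lengths shows that the first preserves simple objects. Thus words in the $\iota S_i$ are semisimple, and $\iota$ is stable by Lemma 2.3. It also follows that all simple objects come from $\mathcal S_t$, and that their tensor products are semisimple.

*Derived equivalence.* Let $\mathcal P_a$ be such a category for $(A_a,t)$. The category $\operatorname{Ch}\mathcal P_a$ is pivotal, with pivot $(-1)^p\chi$ in degree $p$. Dimensions of complexes are therefore alternating sums. Since $t$ is compatible with the chosen derived equivalences, the extension property supplies the functors required by Proposition 2.2. Hence the $\mathcal P_a$ are all monoidally derived equivalent.

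*Inequivalence.* Let $w$ be a product of $n$ generators of $\mathcal S_t$. Modulo morphisms factoring through sums of shorter products, $\operatorname{End}(w)$ is one-dimensional. So $w$ has exactly one simple summand that occurs in no shorter product, and it has multiplicity one. By induction, its dimension is a polynomial of degree $n$ in the $t_i$.

For a simple object $L$, the product of its left and right dimensions is independent of the isomorphism $L\cong L^{**}$ used to define them. So tensor equivalences preserve these products. They lie in the polynomial ring $\mathbb Q[t(K_0)]$, and those of degree $2$ are exactly the $t_i^2$.

Thus the tensor category $\mathcal P_a$ determines the classes $[S_i]\in K_0$ up to sign and order. It therefore determines, up to sign and order, the dual basis for the Euler form. This basis consists of the classes $[P_i]$ of the indecomposable projectives. So $\mathcal P_a$ determines
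$$\sum_{i,j}|\langle P_i,P_j\rangle|=\dim A_a=8a+16.$$
This proves Theorem B(1). ∎

### 5.2. Symmetric categories

Let $\mathcal R_t=\boxtimes_i\underline{\operatorname{Rep}}(GL_{t_i})$ be the product of Deligne's categories, with generators again denoted $V_i$. We use three known facts.

* $\mathcal R_t$ is a semisimple symmetric tensor category. Objects $W_i$ of dimensions $t_i$ in a symmetric tensor category $\mathcal T$ determine a symmetric tensor functor $\mathcal R_t\to\mathcal T$ with $V_i\mapsto W_i$ [D2, 10.3 and 10.5].
* In $\underline{\operatorname{Rep}}(GL_{t_i})$, the product of a simple object with $V_i$ or $V_i^*$ is multiplicity free (the Pieri rule; see [CW, §7]).
* In characteristic zero, any short exact sequence in a symmetric tensor category $\mathcal T$ splits after base change to some nonzero commutative algebra in $\operatorname{Ind}\mathcal T$ [D1, 7.14].

Let $J$ be the radical of $A$. For a tuple $W$ in $\mathcal T$, put
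$$\mathfrak n_W=\bigoplus_{i,j}W_i\otimes W_j^*\otimes e_iJe_j.$$
This is a nilpotent associative algebra in $\mathcal T$, acting on $\Phi_W$. Let $U_W=1+\mathfrak n_W$ be the corresponding affine group scheme in $\mathcal T$, with coordinate algebra $\operatorname{Sym}(\mathfrak n_W^*)$. Let $R$ be a commutative algebra in $\operatorname{Ind}\mathcal T$. By Yoneda's lemma, $U_W(R)$ is the group of $R$-linear automorphisms of $R\otimes\Phi_W$ that are the identity on simple modules.

Define $\mathcal G(A,t)$ to be the tensor subcategory generated by the objects $\iota X=\Phi_V(X)$ in the category of representations of $U_V$ in $\mathcal R_t$. It is symmetric. The action on $\iota S_i=V_i$ is trivial, so words in these objects are semisimple. Hence $\iota$ is stable by Lemma 2.3. The simple objects of $\mathcal G(A,t)$ are those of $\mathcal R_t$, with trivial action.

**Lemma 5.1.** *Let $\mathcal T$ be a symmetric tensor category. An exact functor $\Phi:\operatorname{mod}A\to\mathcal T$ with $\dim\Phi(S_i)=t_i$ extends to a symmetric tensor functor $\mathcal G(A,t)\to\mathcal T$.*

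*Proof.* Put $W_i=\Phi(S_i)$. The functor $\mathcal R_t\to\mathcal T$ induces a symmetric tensor functor $\mathcal G(A,t)\to\operatorname{Rep}_{\mathcal T}(U_W)$ sending $\iota X$ to $\Phi_W(X)$. We twist it by a torsor.

Choose a nonzero commutative algebra $R$ over which all the epimorphisms $\Phi(Ae_i)\to W_i$ split. Since $e_iX=\operatorname{Hom}_A(Ae_i,X)$, the sections define a natural map
$$y:R\otimes\Phi_W\to R\otimes\Phi.$$
It is the identity on simple modules, so it is an isomorphism by induction on length. Its two base changes $y_1,y_2$ to $R\otimes R$ give a cocycle $y_2^{-1}y_1\in U_W(R\otimes R)$.

For a representation $Z$ of $U_W$, this cocycle defines a descent datum on $R\otimes Z$. The datum is natural in $Z$ and compatible with tensor products. The functor $R\otimes-$ is exact and faithful, so descent is effective by Beck's theorem.

We obtain an exact symmetric monoidal functor $\operatorname{Rep}_{\mathcal T}(U_W)\to\operatorname{Ind}\mathcal T$. Its values are dualizable, so they lie in $\mathcal T$. The isomorphism $y$ identifies its value on $\Phi_W(X)$ with $\Phi(X)$, naturally in $X$. ∎

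Put $\mathcal G_a=\mathcal G(A_a,t)$. Dimensions in $\operatorname{Ch}\mathcal G_a$ are alternating sums. So Lemma 5.1 and Proposition 2.2 show that the $D^b(\mathcal G_a)$ are all equivalent as symmetric monoidal triangulated categories. The next lemma completes the proof of Theorem B(2).

**Lemma 5.2.** *The maximum of $\dim\operatorname{Ext}^1(L,L')$ over simple objects $L,L'$ of $\mathcal G_a$ is $2a$.*

*Proof.* An extension of $L$ by $L'$ splits in $\mathcal R_t$. So it is given by a homomorphism from $U_V$ to the additive group of $L'\otimes L^*$. In characteristic zero we have $U_V=\exp\mathfrak n_V$. The homomorphism is thus determined by its differential $\mathfrak n_V\otimes L\to L'$, which vanishes on $[\mathfrak n_V,\mathfrak n_V]\otimes L$.

The quiver of $A_a$ has no oriented cycles. So if two of the summands defining $\mathfrak n_V$ have nonzero product in one order, their product in the other order is zero. Hence $[\mathfrak n_V,\mathfrak n_V]=\mathfrak n_V^2$, and
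$$\operatorname{Ext}^1(L,L')\hookrightarrow\bigoplus_{i\ne j}\bigl(e_i(J/J^2)e_j\bigr)^*\otimes\operatorname{Hom}(V_i\otimes V_j^*\otimes L,L').$$
The $\mathbb Z^4$-grading of $\mathcal R_t$ shows that at most one pair $(i,j)$ contributes. By the Pieri rule, its Hom space has dimension at most one. The upper bound $2a$ now follows from Example 4.2.

If $J$ acts nontrivially on $X$, then $U_V$ acts nontrivially on $\iota X$. So $\operatorname{Ext}^1_{A_a}(S_j,S_i)$ embeds in $\operatorname{Ext}^1(V_j,V_i)$, and the bound is attained. ∎

## 6. Proof of Theorem C

Now $k$ is any algebraically closed field. By the Künneth formula, total cohomology $H=\bigoplus_iH^i:D^b(\mathcal C)\to\mathcal C$ is monoidal.

Let $F:D^b(\mathcal C)\to D^b(\mathcal D)$ be a monoidal triangulated functor that kills no nonzero object. Put $h_1=H$ and $h_2=HF$. Both functors are monoidal and homological, and both reflect isomorphisms.

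By rigidity, a morphism $u:Z\to Z'$ corresponds to a morphism $Z'^*\otimes Z\to\mathbf 1$. Each $h_j$ kills one of these exactly when it kills the other. So to compare the kernels of $h_1$ and $h_2$, it suffices to consider morphisms $g:Y\to\mathbf 1$. Since $\mathbf 1$ is simple, $h_j(g)$ is either zero or an epimorphism.

**Proposition 6.1.** *If $\mathcal C$ has one of the properties (a)–(d), then $F$ sends ghosts to ghosts.*

*Proof.* Suppose that $g:Y\to\mathbf 1$ has $h_1(g)=0$ and $h_2(g)\ne0$. We derive a contradiction in each case.

**Case (b).** Let $P\ne0$ be projective. The cohomology objects $H^i(Y)\otimes P$ of $Y\otimes P$ are projective. So $Y\otimes P$ is a sum of shifted projectives, and every ghost out of it is zero. Hence $g\otimes P=0$. But $h_2(g\otimes P)$ is an epimorphism onto $h_2(P)\ne0$.

**Cases (c) and (d).** Since $\operatorname{Hom}(\tau_{\le0}Y,\mathbf 1)=\operatorname{Hom}(H^0Y,\mathbf 1)$, the ghost $g$ factors through $\tau_{\ge1}Y$. So $g^{\otimes n}$ factors through an object $Z_n\in D^{\ge n}(\mathcal C)$. We may take $Z_n$ in the principal block.

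In case (c), $\operatorname{Hom}(Z_n,\mathbf 1)=0$ for large $n$.

In case (d), choose $c$ such that $F(S)\in D^{\ge-c}$ for all simple objects $S$ of the principal block. Then $F(Z_n)\in D^{\ge n-c}$.

In both cases $h_2(g^{\otimes n})=0$ for large $n$. But this morphism is an epimorphism onto $\mathbf 1$.

**Case (a).** The braiding extends to $D^b(\mathcal C)$ with Koszul signs, so the braid group $B_n$ acts on $Z^{\otimes n}$ for each object $Z$. Let $I_n(Z)$ be the kernel of $kB_n\to\operatorname{End}(Z^{\otimes n})$. Let $\Sigma_n(Z)$ be the set of isomorphism classes of simple $k\mathfrak S_n$-modules that are annihilated by $I_n(Z)$ when viewed as $kB_n$-modules. Clearly $\Sigma_n(Z)\subseteq\Sigma_n(Z\oplus Z')$.

*Step 1. For $j=1,2$, the set $\Sigma_n(Z)$ is unchanged if $I_n(Z)$ is replaced by the annihilator of $h_j(Z^{\otimes n})$.*

For a bounded complex $K$, the ghosts form a nilpotent ideal of $\operatorname{End}(K)$, by induction on truncations. The quotient by this ideal is finite-dimensional. So the Jacobson radical of $\operatorname{End}(K)$ is nilpotent. As $h_j$ reflects isomorphisms, its kernel on $\operatorname{End}(K)$ lies in this radical.

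Thus the annihilator of $h_j(Z^{\otimes n})$ contains $I_n(Z)$ and is nilpotent modulo $I_n(Z)$. The two ideals therefore annihilate the same simple modules.

*Step 2. Suppose that $h_1$ or $h_2$ takes $Z'\to Z\to Z''$ to a short exact sequence. Then $\Sigma_n(Z)=\Sigma_n(Z'\oplus Z'')$.*

Call this functor $h$. The two-step filtration $hZ'\subseteq hZ$ induces a filtration of $(hZ)^{\otimes n}$. The braiding is natural with respect to $Z'\to Z$ and $Z\to Z''$. So the filtration is $B_n$-stable, and its associated graded object is $h(Z'\oplus Z'')^{\otimes n}$ with its own $B_n$-action.

The annihilator of the associated graded object contains that of the filtered object and is nilpotent modulo it. Now apply Step 1.

*Step 3. There is an object $X$ such that $\Sigma_n(X)$ contains every simple $k\mathfrak S_n$-module, for all $n$.*

Complete $g$ to a triangle $Y\to\mathbf 1\to X\to Y[1]$. Since $h_1(g)=0$, the functor $h_1$ makes $\mathbf 1\to X\to Y[1]$ short exact. Since $h_2(g)$ is an epimorphism, $h_2$ makes $X\to Y[1]\to\mathbf 1[1]$ short exact. Step 2 therefore gives, for every $Z$,
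$$\Sigma_n(X\oplus Z)=\Sigma_n(\mathbf 1\oplus Y[1]\oplus Z)=\Sigma_n(X\oplus\mathbf 1\oplus\mathbf 1[1]\oplus Z).$$
Iterating, we get $\Sigma_n(X)\supseteq\Sigma_n(\mathbf 1^{\oplus n})$. The permutation action of $k\mathfrak S_n$ on $(k^n)^{\otimes n}$ is faithful, so the latter set contains every simple module.

*Step 4. The object $V=H(X)$ of $\mathcal C$ violates moderate growth.*

Let $D$ be a simple $k\mathfrak S_n$-module. By Steps 1 and 3, the image of $kB_n$ in the finite-dimensional algebra $\operatorname{End}(V^{\otimes n})$ surjects onto $\operatorname{End}_k(D)$. Lifting orthogonal idempotents gives
$$\ell(V^{\otimes n})\ge\dim D.$$

Let $p=\operatorname{char}k$ if this is positive, and let $p=2$ otherwise. Consider the partition
$$\bigl((p-1)m,\ (p-1)(m-1),\ \dots,\ p-1\bigr)$$
of $n=(p-1)m(m+1)/2$. Its first-column hook lengths are $pj-1$ for $1\le j\le m$. So it is a $p$-core, and its Specht module $D$ is simple over $k$ [JK]. All its hook lengths are less than $pm$. The hook formula gives
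$$\dim D\ge\frac{n!}{(pm)^n}\ge\Bigl(\frac{n}{epm}\Bigr)^n\ge\Bigl(\frac{m}{4e}\Bigr)^n.$$
Letting $m\to\infty$ contradicts moderate growth. ∎

**Proof of Theorem C(1).** Suppose that $F$ sends ghosts to ghosts. We first show that $h_1$ and $h_2$ kill the same morphisms. Otherwise there is $g:Y\to\mathbf 1$ with $h_2(g)=0$ and $h_1(g)\ne0$. The morphism $f:\mathbf 1\to\operatorname{cone}(g)$ is then a ghost, while $h_2(f)$ is a nonzero monomorphism. This is a contradiction.

Completing morphisms to triangles, we see that $h_1(u)$ is a monomorphism exactly when $h_2(u)$ is.

Let $S\in\mathcal C$ be simple. Let $H^a(FS)$ be the lowest nonzero cohomology object of $FS$, and let $U$ be a simple subobject of it. The resulting morphism $U[-a]\to FS$ is injective on cohomology. As $F$ is an equivalence, we may write it as $F(u)$ for some $u:Z\to S$. Then $h_1(u)$ is a monomorphism from a nonzero object to $S$, so it is an isomorphism. Hence $u$ is an isomorphism, and $FS\cong U[-a]$.

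Conversely, suppose that $F$ is simple-shifted. By [Y2, Lemmas 3.4 and 3.5], there is a decomposition $\mathcal C=\bigoplus_i\mathcal C_i$ with $F(\mathcal C_i)\subseteq\mathcal D[i]$. So $F$ is a shift of a $t$-exact functor on each $D^b(\mathcal C_i)$, and it preserves ghosts. ∎

**Proof of Theorem C(2).** Let $g:Y\to\mathbf 1$ be a ghost. We may assume that $g$ is a chain map and that the terms of $Y$ lie in the principal block. Their direct sum lies in a tensor subcategory $\mathcal C'$ with one of the properties (a)–(d). Then $g$ is a ghost in $D^b(\mathcal C')$.

The composite $D^b(\mathcal C')\to D^b(\mathcal C)\to D^b(\mathcal D)$ kills no nonzero object. By Proposition 6.1, $F(g)$ is a ghost. So $F$ preserves all ghosts, and it is simple-shifted by part (1). By [Y2, Proposition 3.8], $\mathcal C$ and $\mathcal D$ are tensor equivalent. ∎
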